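\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=155mm,textheight=215mm]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{R}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{examples}[prop]{Examples}

\numberwithin{equation}{section}

\begin{document}

\title{On the rank of octonion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of an algebra is the number of products that a bilinear
algorithm needs in order to multiply two of its elements. For the real
normed division algebras of dimension $n=2$, $4$, $8$ the rank is
known to be at least $\frac52n-2$, with equality for the complex
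numbers and the quaternions. We show that equality fails for the
octonions: their rank is at least~$19$. The result holds for every
octonion division algebra over a field of characteristic different
from~$2$. It is derived from lower bounds for graded modules over the
Clifford algebra of an anisotropic quadratic form.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{rank} of a bilinear map $X\times Y\to Z$, $(x,y)\mapsto xy$,
is the least integer $r$ for which there is an identity
\[
  xy=\sum_{i=1}^r a_i(x)\,b_i(y)\,c_i
\]
with linear forms $a_i$, $b_i$ and vectors $c_i$; see
\cite[Ch.~14]{BCS}. The rank $\rk(A)$ of an algebra $A$ is the rank of
its multiplication. Over the real numbers one has $\rk(\mathbb C)=3$,
and $\rk(\mathbb H)=8$ by results of de~Groote~\cite{dG} and
Howell--Lafon~\cite{HL}. The rank of the octonion algebra $\mathbb O$
is unknown. The lower bound~$15$ was obtained in 1977 by
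Fiduccia--Zalcstein~\cite{FZ}. Recently, Jain~\cite{Jain} proved
\[
  18\leq\rk(\mathbb O)\leq25 .
\]
His lower bound is the case $n=8$ of the inequality
$\rk(A)\geq\frac52n-2$ for real normed division algebras of even
dimension~$n$. This inequality gives the exact ranks of $\mathbb C$ and
$\mathbb H$, and its sharpness for $\mathbb O$ is left open
in~\cite{Jain}.

Our aim is to show that it is not sharp. We prove in
Corollary~\ref{corol:oct} that
\[
  \rk(A)\geq19\]
for $A=\mathbb O$, and more generally for every octonion division
algebra $A$ over a field of characteristic different from~$2$. We do
not determine $\rk(\mathbb O)$: the upper bound remains Jain's~$25$.

The earlier lower bounds can be obtained by substitution, that is, by
restricting the first factor to a subspace on which some of the forms
$a_i$ vanish. Restriction to a line gives $7+8=15$. In~\cite{Jain} the
first factor is restricted to a plane, which leaves a matrix pencil of
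rank~$12$ and gives $6+12=18$. (Ranks of pencils were determined by
Ja'Ja'~\cite{JJ}.) Here we stop at a subspace of dimension~$4$ and show
that at least $15$ products remain.

The structure that survives these restrictions is that of a graded
Clifford module, which is recalled in \S\ref{chap:modules}. For such a
module, with homogeneous components of dimension~$n$, over an
anisotropic space of dimension $d\geq4$, we obtain in
Theorem~\ref{thm:main} the lower bound $\frac74n+d-4$. For the
octonions this is again $18$, but it is reached by a longer chain of
inequalities, and we show that they cannot all be equalities when
$n=8$. The method is to look at the zero divisors that appear over a
quadratic extension, and to deform them to first order in two
orthogonal directions. The two deformations anticommute in the Clifford
algebra, whereas they commute inside a short algorithm. This use of
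commutativity goes back to Strassen's lower bound for tensors with
three slices~\cite{St83}.

\tableofcontents

\section{Clifford modules and their rank}
\label{chap:modules}

This section collects the definitions and the substitution lemma. In
the whole paper, $F$ is a field of characteristic different from~$2$
and vector spaces have finite dimension. For a field extension $L/F$
we write $V_L=V\otimes_FL$, and we extend linear and bilinear maps to
$L$ without change of notation.

\subsection{Graded modules}
\label{subsec:modules}

Let $(X,q)$ be an anisotropic quadratic space over $F$, with polar form
\[
  \beta(x,x')=q(x+x')-q(x)-q(x').
\]
Every subspace of $X$ is anisotropic, hence nondegenerate.

\begin{definition}
  \label{defn:module}
  A \emph{graded module} over $(X,q)$ is a nonzero vector space
  $M=Y\oplus Z$ with a linear map $X\to\End M$ such that
  \[
    xY\subset Z,\qquad xZ\subset Y,\qquad x(xm)=q(x)\,m
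    \qquad\text{for $x\in X$ and $m\in M$.}
  \]
\end{definition}

The action of $X$ extends to the Clifford algebra $C(X,q)$. An
expression such as $xx'm$ always means $x(x'm)$, and as operators on
$M$ we have
\begin{equation}
  \label{eq:clif}
  xx'+x'x=\beta(x,x')\qquad\text{for $x$, $x'\in X$.}
\end{equation}
As $q$ is anisotropic, each nonzero $x\in X$ acts bijectively. In
particular $\dim Y=\dim Z$. We call this number the \emph{size} of $M$
and denote it by~$n$.

\begin{examples}
  \label{ex:modules}
  \begin{enumerate}
  \item[(1)]
    Let $(V_i,q_i)$, $i=1$, $2$, $3$, be anisotropic quadratic spaces
    of the same dimension $n\geq1$, and let $*\colon V_1\times V_2\to
    V_3$ be a \emph{composition}, i.e., a bilinear map satisfying
    $q_3(x*y)=q_1(x)q_2(y)$. Let $x\in V_1$ act on $V_2$ by $y\mapsto
    x*y$, and on $V_3$ by the adjoint of this map. The adjoint is given
    by one of the derived compositions of $*$, and $V_2\oplus V_3$ is a
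    graded module of size $n$ over $(V_1,q_1)$; see Barry--Tignol
    \cite[\S\S2.1, 2.2]{BT}.
  \item[(2)]
    In particular, let $A$ be an octonion division algebra with norm
    $q$. Take $X=Y=Z=A$, and let $x$ act by $y\mapsto xy$ on $Y$ and by
    $z\mapsto\overline xz$ on $Z$. The identities
    $\overline x(xy)=q(x)y$ and $x(\overline xz)=q(x)z$ show that this
    is a graded module of size~$8$.
  \item[(3)]
    If $Q$ is a quaternion division algebra and $k\geq1$, the same
    formulas with $X=Q$ and $Y=Z=Q^k$ define a graded module of
    size~$4k$.
  \end{enumerate}
\end{examples}

\subsection{Decompositions}
\label{subsec:dec}

Let $M=Y\oplus Z$ be a graded module over $(X,q)$.

\begin{definition}
  A \emph{decomposition of length $r$} of $M$ is a family of linear
  forms $a_i\in X^*$, $b_i\in Y^*$ and vectors $c_i\in Z$, for
  $1\leq i\leq r$, such that
  \begin{equation}
    \label{eq:dec}
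    xy=\sum_{i=1}^r a_i(x)\,b_i(y)\,c_i
    \qquad\text{for all $x\in X$ and $y\in Y$.}
  \end{equation}
  The least length of a decomposition is denoted by $\rk(X,M)$.
\end{definition}

In Example~\ref{ex:modules}(2) we have $\rk(X,M)=\rk(A)$. Note that $M$
is also a graded module, of the same size, over every subspace of $X$.

\begin{lemma}
  \label{lem:subst}
  For $0\leq k\leq\dim X$ there is a subspace $X'\subset X$ of
  codimension $k$ such that $\rk(X,M)\geq\rk(X',M)+k$.
\end{lemma}

\begin{proof}
  Take a decomposition of minimal length. A vector $x\in X$ on which
  all the $a_i$ vanish satisfies $xY=0$, so $x=0$. Thus the $a_i$ span
  $X^*$. Choose $k$ of them that are linearly independent, and let $X'$
  be the intersection of their kernels. For $x\in X'$ the corresponding
  $k$ terms of~\eqref{eq:dec} are zero.
\end{proof}

\section{Planes}
\label{chap:planes}

We now fix a graded module $M=Y\oplus Z$ of size $n$ over $(X,q)$, a
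decomposition~\eqref{eq:dec} of length $r$, and a plane $P\subset X$,
i.e., a subspace of dimension~$2$. In \S\ref{subsec:defect} we attach
to these data a nonnegative integer, the defect of $P$. In
\S\ref{subsec:deform} we show that a small defect forces relations
among the terms of the decomposition that vanish on $P$.

\subsection{The defect}
\label{subsec:defect}

Split the set of indices into
\[
  S=\{i\mid a_i(P)=0\}\qquad\text{and}\qquad
  J=\{i\mid a_i(P)\neq0\},
\]
and let $s=\lvert S\rvert$. A nonzero vector of $P$ acts as a bijection
$Y\to Z$, and only the terms with $i\in J$ contribute to this
bijection. Therefore,
\begin{equation}
  \label{eq:span}
  (b_i)_{i\in J}\text{ spans }Y^*
  \qquad\text{and}\qquad
  (c_i)_{i\in J}\text{ spans }Z.
\end{equation}

There is a quadratic field extension $L/F$ over which $P$ is
hyperbolic. Fix a nonzero isotropic vector $x\in P_L$, and let
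$x^\iota$ be its conjugate under the nontrivial automorphism $\iota$ of
$L/F$. The line $Lx$ is not defined over $F$ because $P$ is
anisotropic, so $(x,x^\iota)$ is a basis of $P_L$. A linear form that
is defined over $F$ and vanishes on $x$ also vanishes on $x^\iota$,
hence on $P$. Thus,
\begin{equation}
  \label{eq:nonzero}
  a_i(x)=0\quad\text{for $i\in S$},\qquad
  a_i(x)\neq0\quad\text{for $i\in J$.}
\end{equation}
Let
\[
  K=\{y\in Y_L\mid xy=0\}.
\]

\begin{lemma}
  \label{lem:K}
  We have $\dim K=\frac n2$. Every $z\in Z_L$ such that $xz=0$ lies in
  $xY_L$.
\end{lemma}

\begin{proof}
  Since $P_L$ is nondegenerate, some multiple $x'$ of $x^\iota$
  satisfies $\beta(x,x')=1$. As operators, $x^2={x'}^2=0$ and
  $xx'+x'x=1$. If $xz=0$, it follows that $z=x(x'z)$. These relations
  also show that $Y_L$ is the direct sum of the kernels of $x$ and of
  $x'$ in $Y_L$. The two kernels are exchanged by $\iota$, so they have
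  the same dimension.
\end{proof}

Consider the space of relations
\[
  W=\Bigl\{(w_i)_{i\in J}\in L^J\Bigm|\sum_{i\in J}w_ic_i=0\Bigr\}.
\]
By~\eqref{eq:span} it has dimension $r-s-n$. By~\eqref{eq:dec} and
\eqref{eq:nonzero} there is a linear map
\[
  \varphi\colon K\to W,\qquad
  y\mapsto\bigl(a_i(x)\,b_i(y)\bigr)_{i\in J}.
\]
If $\varphi(y)=0$, then $b_i(y)=0$ for all $i\in J$
by~\eqref{eq:nonzero}, so $y=0$ by~\eqref{eq:span}. Hence $\varphi$ is
injective.

\begin{definition}
  The \emph{defect} of $P$ is the integer
  $e=\dim\bigl(W/\varphi(K)\bigr)\geq0$.
\end{definition}

Comparing dimensions, we obtain
\begin{equation}
  \label{eq:count}
  r=\tfrac32n+s+e.
\end{equation}

\begin{remark}
  For $X=P$, equation~\eqref{eq:count} yields $\rk(P,M)\geq\frac32n$.
  This is the pencil bound used in~\cite{Jain} over the real numbers.
\end{remark}

\subsection{First-order deformations}
\label{subsec:deform}

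We keep the notation of \S\ref{subsec:defect}, and suppose given
nonzero vectors $u$, $v\in X$ that are orthogonal to $P$ and to each
other. By~\eqref{eq:clif}, the operators $x$, $u$, $v$ anticommute
pairwise. Let
\[
  K_0=\{y\in K\mid b_i(y)=0\text{ for all $i\in S$}\}
  \qquad\text{and}\qquad
  Z_0=\sum_{i\in S}Lc_i\subset Z_L.
\]
Then
\begin{equation}
  \label{eq:dims}
  \dim K_0\geq\tfrac n2-s
  \qquad\text{and}\qquad
  \dim Z_0\leq s.
\end{equation}

\begin{prop}
  \label{prop:deform}
  There is a subspace $K_1\subset K_0$ of codimension at most $2e$ such
  that
  \[
    uvK_1\subset xZ_0 .
  \]
\end{prop}

\begin{proof}
  Let $t\in\{u,v\}$ and $y\in K_0$. We have $xty=-txy=0$, so
  Lemma~\ref{lem:K} provides $y_t\in Y_L$ such that
  \begin{equation}
    \label{eq:first}
    ty+xy_t=0.
  \end{equation}
  (This equation says that $(x+\lambda t)(y+\lambda y_t)$ vanishes to
  first order in $\lambda$.) Expand~\eqref{eq:first} by means
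  of~\eqref{eq:dec}. The terms with $i\in S$ are zero, because
  $b_i(y)=0$ and $a_i(x)=0$ for these indices. Therefore,
  \begin{equation}
    \label{eq:w}
    \bigl(a_i(t)\,b_i(y)+a_i(x)\,b_i(y_t)\bigr)_{i\in J}\in W.
  \end{equation}
  The solutions $y_t$ of~\eqref{eq:first} form a coset of $K$, and
  adding $k\in K$ to $y_t$ adds $\varphi(k)$ to the
  vector~\eqref{eq:w}. Mapping $y$ to the class of this vector thus
  defines a linear map
  \[
    \psi_t\colon K_0\to W/\varphi(K).
  \]
  Let $K_1=\ker\psi_u\cap\ker\psi_v$. Its codimension in $K_0$ is at
  most $2e$.

  Now let $y\in K_1$. For $t=u$ and for $t=v$ we may choose the
  solution $y_t$ of~\eqref{eq:first} in such a way that the
  vector~\eqref{eq:w} is zero. In view of~\eqref{eq:nonzero}, this
  gives
  \[
    a_i(v)\,b_i(y_u)=-\frac{a_i(u)\,a_i(v)\,b_i(y)}{a_i(x)}
    =a_i(u)\,b_i(y_v)\qquad\text{for $i\in J$.}
  \]
  The terms with $i\in J$ therefore cancel in the expansion of
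  $vy_u-uy_v$, which shows that $vy_u-uy_v\in Z_0$. On the other hand,
  \eqref{eq:first} yields
  \[
    x(vy_u-uy_v)=-vxy_u+uxy_v=vuy-uvy=-2\,uvy.
  \]
  Since $2\neq0$ in $F$, it follows that $uvy\in xZ_0$.
\end{proof}

\begin{corol}
  \label{corol:deform}
  If $\dim X\geq4$, then $s+e\geq\frac n4$ and $r\geq\frac74n$.
\end{corol}

\begin{proof}
  Vectors $u$, $v$ as above exist, and $uv$ acts bijectively. By
  Proposition~\ref{prop:deform} and~\eqref{eq:dims},
  \[
    \tfrac n2-s-2e\leq\dim K_1\leq\dim xZ_0\leq s.
  \]
  This is the first inequality. The second follows
  from~\eqref{eq:count}.
\end{proof}

\section{Lower bounds}
\label{chap:bounds}

For modules of size~$8$ over a space of dimension~$4$,
Corollary~\ref{corol:deform} gives the lower bound~$14$. We exclude
this value in \S\ref{subsec:fourteen} by letting the plane $P$ vary,
and we return to the octonions in \S\ref{subsec:main}.

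\subsection{Modules of size $8$}
\label{subsec:fourteen}

In this subsection $\dim X=4$ and $n=8$. Let $\omega\in C(X,q)$ be the
product of the four vectors of an orthogonal basis of $X$. It is
invertible, it preserves $Y$ and $Z$, and it anticommutes with every
vector of $X$. The quotient of two such products commutes with $X$, so
it lies in the center of $C(X,q)$, which is $F$ by
\cite[Ch.~9, \S2]{Sch}. Up to a factor in $F^\times$, the element
$\omega$ is therefore independent of the orthogonal basis.

\begin{lemma}
  \label{lem:tight}
  Suppose \eqref{eq:dec} is a decomposition of length $14$. For any two
  distinct indices $i$, $j$,
  \[
    b_i(\omega\,p\,c_j)=0\qquad
    \text{for all $p\in\ker a_i\cap\ker a_j$.}
  \]
\end{lemma}

\begin{proof}
  Let $p\in\ker a_i\cap\ker a_j$. This intersection has dimension at
  least~$2$, so it contains a plane $P$ with $p\in P$. Apply
  \S\ref{chap:planes} to $P$, taking for $(u,v)$ an orthogonal basis of
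  $P^\perp$. Equation~\eqref{eq:count} reads $s+e=2$, and $S$ contains
  $i$ and $j$. Hence $S=\{i,j\}$ and $e=0$.

  Proposition~\ref{prop:deform} now gives $uvK_0\subset xZ_0$.
  By~\eqref{eq:dims} the left side has dimension at least~$2$ and the
  right side has dimension at most~$2$, so $uvK_0=xZ_0$. As
  $(uv)^2=-q(u)q(v)\in F^\times$, it follows that $uvxZ_0=K_0$. The
  form $b_i$ vanishes on $K_0$, and $c_j\in Z_0$, hence
  \[
    b_i(uvxc_j)=0.
  \]
  The linear form $p'\mapsto b_i(uvp'c_j)$ on $P_L$ is defined over $F$
  and vanishes on $x$. It therefore vanishes on $x^\iota$ too, hence on
  all of $P$.

  Finally, if $(p_1,p_2)$ is an orthogonal basis of $P$, then $\omega$
  is a scalar multiple of $uvp_1p_2$. Since $p_1p_2P=P$ in $C(X,q)$, we
  have $\omega p=uvp'$ for some $p'\in P$, and the lemma follows.
\end{proof}

\begin{prop}
  \label{prop:fifteen}
  If $\dim X=4$ and $M$ has size $8$, then $\rk(X,M)\geq15$.
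\end{prop}

\begin{proof}
  By Corollary~\ref{corol:deform} we have $\rk(X,M)\geq14$. Suppose
  that \eqref{eq:dec} is a decomposition of length~$14$. Its length is
  then minimal, so $a_1\neq0$ and $b_1\neq0$. Let $H=\ker a_1$, a
  subspace of dimension~$3$.

  For $j\neq1$, Lemma~\ref{lem:tight} shows that the linear form
  $h\mapsto b_1(\omega hc_j)$ on $H$ vanishes on the kernel of
  $a_j\rvert_H$. Consequently there is a scalar $\mu_j\in F$ such that
  \[
    b_1(\omega hc_j)=\mu_j\,a_j(h)\qquad\text{for all $h\in H$.}
  \]
  Let $h$, $h'\in H$ and $y\in Y$. Expand $h'y$ by~\eqref{eq:dec}. The
  first term is zero because $a_1(h')=0$, and we obtain
  \begin{equation}
    \label{eq:symm}
    b_1(\omega hh'y)
    =\sum_{j=2}^{14}a_j(h')\,b_j(y)\,b_1(\omega hc_j)
    =\sum_{j=2}^{14}\mu_j\,a_j(h)\,a_j(h')\,b_j(y).
  \end{equation}
  Choose $h$ and $h'$ nonzero and orthogonal to each other. Exchanging
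  $h$ and $h'$ changes the sign of the left side of~\eqref{eq:symm},
  by~\eqref{eq:clif}, and leaves the right side unchanged. Hence
  $b_1(\omega hh'y)=0$ for all $y\in Y$. But $\omega hh'$ acts
  bijectively on $Y$, so $b_1=0$. This is a contradiction.
\end{proof}

\subsection{Octonion and quaternion algebras}
\label{subsec:main}

\begin{thm}
  \label{thm:main}
  Let $M$ be a graded module of size $n$ over an anisotropic quadratic
  space $(X,q)$ of dimension $d\geq4$. Then
  \[
    \rk(X,M)\geq\tfrac74n+d-4.
  \]
  If $n=8$, then $\rk(X,M)\geq d+11$.
\end{thm}

\begin{proof}
  Lemma~\ref{lem:subst} yields a subspace $X'\subset X$ of
  dimension~$4$ with $\rk(X,M)\geq\rk(X',M)+d-4$. Apply
  Corollary~\ref{corol:deform} to $X'$, and
  Proposition~\ref{prop:fifteen} if $n=8$.
\end{proof}

\begin{corol}
  \label{corol:oct}
  Every composition of anisotropic quadratic spaces of dimension~$8$
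  over $F$ has rank at least~$19$. In particular, $\rk(A)\geq19$ for
  every octonion division algebra $A$ over $F$, and
  $\rk(\mathbb O)\geq19$.
\end{corol}

\begin{proof}
  This is the case $d=n=8$ of Theorem~\ref{thm:main}, applied to
  Examples~\ref{ex:modules}(1) and~(2).
\end{proof}

The corollary also covers the para-octonion and Okubo algebras with
anisotropic norm. Combined with the upper bound in~\cite{Jain}, it
gives
\[
  19\leq\rk(\mathbb O)\leq25.
\]

\begin{corol}
  \label{corol:quat}
  Let $Q$ be a quaternion division algebra over $F$ and let $k\geq1$.
  The bilinear map
  \[
    Q\times Q^k\to Q^k,\qquad
    \bigl(x,(y_1,\ldots,y_k)\bigr)\mapsto(xy_1,\ldots,xy_k)
  \]
  has rank at least $7k$. For $k=2$ it has rank at least~$15$.
\end{corol}

\begin{proof}
  Apply Theorem~\ref{thm:main} to Example~\ref{ex:modules}(3), where
  $d=4$ and $n=4k$.
\end{proof}

\begin{remark}
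  Anisotropy is essential in Proposition~\ref{prop:fifteen}. If $Q$ is
  replaced by the algebra of $2\times2$ matrices, the map of
  Corollary~\ref{corol:quat} with $k=2$ is computed with $14$ products
  by applying Strassen's algorithm~\cite{St69} twice.
\end{remark}

\end{document}
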